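# Complete statistics of eigenfunctions at the center-of-band and band-edge anomalies of the one-dimensional Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kravtsov and Yudson found the generating function that governs the local statistics of normalized eigenfunctions of a weakly disordered Anderson chain at $E=0$. We determine the probability law of the *entire* eigenfunction. Its even and odd components are two Brownian bridges, read on a common clock and carrying an elementary statistical weight. The known generating function is a special case, and its unexplained separability is traced to the independence of the two sublattices in this clock. The weight of an eigenfunction on one sublattice remains random as the disorder vanishes, and we find its distribution. We also obtain an intrinsic localization length at $E=0$ in closed form.

We then treat the other strong anomaly, at the band edge, throughout its energy window. All moments $I_m=\langle\sum_j|\psi_j|^{2m}\rangle$ of integer order are expressed through Airy functions, and the whole eigenfunction is constructed explicitly. At $E=2$ the inverse participation ratio is $2/3$ of the Lyapunov exponent. For both anomalies the weak-disorder limit is proved from the lattice model.

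## 1. Introduction

The one-dimensional Anderson model [1] is the eigenvalue problem

$$\psi_{j-1}+\psi_{j+1}+\varepsilon_j\psi_j=E\psi_j \tag{1}$$

on a long chain with hard walls. We take $\varepsilon_j=\sigma g_j$, where the $g_j$ are independent with a common density $f$ of unit variance. We assume that $f$ is even, bounded and piecewise continuous, and that it decays faster than any power. Gaussian and box disorder are included. The extent of a normalized eigenfunction is measured by

$$P_m=\sum_j|\psi_j|^{2m},\qquad I_m=\langle P_m\rangle_E , \tag{2}$$

where the average is over eigenfunctions of energy $E$.

At weak disorder the usual expression for the Lyapunov exponent $\gamma$ fails in leading order at the center of the band and at its edges [2,3]. At the center, the Lyapunov exponent, the phase distribution and the conductance have been studied in detail [2–6]. These quantities concern a solution that obeys one boundary condition. Eigenfunctions obey two and must be normalized, which makes their statistics harder.

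Kravtsov and Yudson [7] solved the local part of this problem at $E=0$. They separated variables in the equation for a generating function $\Phi(u,\phi)$, obtained $\Phi$ as an integral of Whittaker functions, and evaluated $I_m$ numerically. They later found the tail of the distribution of $|\psi_j|^2$ [8]. Their function describes one observation point. It does not give correlations between distant points, or the fluctuations of $P_m$ from one eigenfunction to another. The reason for the separation of variables was also left open.

More is known away from the anomalies. There the envelope of an eigenfunction is the exponential of a two-sided Brownian motion with drift [9–12]. This description depends on the noise being invariant under rotations of the phase, as it is for the Dirac operators of Dumaz and Labbé [12]. That invariance is lost at $E=0$.

Near the band edge the chain reduces to the white-noise model [13]. Its eigenfunctions have been represented through diffusion processes [11]. To our knowledge, explicit formulas for their moments have been available only in asymptotic regimes of energy. Fyodorov [14] recently found the stationary distribution of the admittance of a white-noise wire and applied it to the density of states and the Lyapunov exponents. We use the one-channel case of his distribution.

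In this paper we find the full law of an eigenfunction at both anomalies. Section 2 reduces the problem to a pair of diffusions. Section 3 solves it at $E=0$ and leads to the main result, Eqs. (19)–(21). Section 4 recovers $\Phi(u,\phi)$ and computes several nonlocal statistics. Section 5 treats the band edge. The Appendix proves the passage to weak disorder.

## 2. The probability law of an eigenfunction

### 2.1 Exact matching formula

Label the sites so that the observation site is $j=0$, and fix all energies except $\varepsilon_0$. Let $\psi^<$ and $\psi^>$ solve Eq. (1) with the left and the right boundary condition, respectively. Then $E$ is an eigenvalue for exactly one value of $\varepsilon_0$. Since $\partial E_\nu/\partial\varepsilon_0=|\psi^\nu_0|^2$, integration over $\varepsilon_0$ gives, for any bounded even functional $O$,

$$\Big\langle\sum_\nu\delta(E-E_\nu)|\psi_0^\nu|^2\,O(\psi^\nu)\Big\rangle=\Big\langle\frac1\sigma f\Big(\frac{E-\psi^<_{-1}/\psi^<_0-\psi^>_1/\psi^>_0}{\sigma}\Big)\,O(\psi)\Big\rangle . \tag{3}$$

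On the right, $\psi$ is formed by joining $\psi^</\psi_0^<$ to $\psi^>/\psi_0^>$ and normalizing. Matching formulas of this kind go back to [15]; see also [7,10,11,16].

### 2.2 Slow variables

We introduce a small step $\delta$ and a vector $v_n=(X_n,Y_n)$. At the center,

$$E=0,\quad \delta=\sigma^2,\quad X_n=(-1)^n\psi_{2n},\quad Y_n=(-1)^n\psi_{2n-1},\quad \rho(v)=X^2+Y^2. \tag{4}$$

At the edge, for a fixed real $\mathcal E$,

$$E=2-\delta^2\mathcal E,\quad \delta=\sigma^{2/3},\quad X_n=\psi_n,\quad Y_n=(\psi_n-\psi_{n-1})/\delta,\quad \rho(v)=X^2. \tag{5}$$

In both cases Eq. (1) becomes the area-preserving recursion

$$Y_{n+1}=Y_n+a_nX_n,\qquad X_{n+1}=X_n+b_nY_{n+1}. \tag{6}$$

The pair $(a_n,b_n)$ is distributed as $(\sqrt\delta\,g,\sqrt\delta\,g')$ at the center and as $(\sqrt\delta\,g-\delta\mathcal E,\ \delta)$ at the edge. We describe an eigenfunction by the path $v(t)=\delta^{-1/2}v_{\lfloor t/\delta\rfloor}$, for which $\int\rho(v)\,dt=1$.

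The reflection $\tilde v_n=(X_{-n},-Y_{1-n})$ preserves the form of Eq. (6). The reflected right solution is therefore an independent copy of the left one. With $z=Y_0/X_0$ and $\tilde z=\tilde Y_0/\tilde X_0$, the right side of Eq. (3) is proportional to

$$\langle f_\delta(z+\tilde z)\,O(v)\rangle , \tag{7}$$

where $f_\delta$ is the density of $-a_0$.

We define $\langle O\rangle_E$ by sending both walls to infinity in Eq. (3) and dividing by the value for $O=1$. At the center we also average over the two observation sites $j=-1,0$ of the cell $n=0$. For translation-invariant $O$ this is the ordinary average over eigenfunctions, because the weights $|\psi_j|^2$ sum to one.

### 2.3 Weak disorder

As $\delta\to0$, Eq. (6) turns into a diffusion with generator $L$. At the center and at the edge, respectively,

$$dX=Y\,dW_1,\quad dY=X\,dW_2,\qquad L=\tfrac12\big(Y^2\partial_X^2+X^2\partial_Y^2\big), \tag{8}$$

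$$dX=Y\,dt,\quad dY=X\,dW-\mathcal EX\,dt,\qquad L=Y\partial_X-\mathcal EX\partial_Y+\tfrac12X^2\partial_Y^2 . \tag{9}$$

The $W$'s are independent Brownian motions. Motion to the left is generated by the adjoint $L^*$. We call these the *free* motions.

Let $F(v)$ be a positive even solution of $L^*F=0$ that is smooth for $v\ne0$ and homogeneous of degree $-2$. Such solutions are given in Eqs. (15) and (30). Put $\bar F(X,Y)=F(X,-Y)$. Let $\mathbb E_v$ denote the average over paths with $v(0)=v$ whose halves are independent and have, relative to the free motions, the densities

$$\frac{F(v(-t))}{F(v)}\ \text{ on }[-t,0],\qquad \frac{\bar F(v(t))}{\bar F(v)}\ \text{ on }[0,t]. \tag{10}$$

The Appendix shows that these paths decay exponentially in both directions, and proves the following statement. *For every bounded even $O$ that is continuous in $L^2\cap L^\infty$,*

$$\lim_{\sigma\to0}\langle O\rangle_E=\frac{\int_0^{2\pi}d\theta\,(\rho F\bar F)(e_\theta)\,\mathbb E_{e_\theta}[O]}{\int_0^{2\pi}d\theta\,(\rho F\bar F)(e_\theta)},\qquad e_\theta=(\cos\theta,\sin\theta). \tag{11}$$

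*All positive moments of $\delta^{1-m}P_m$, $m\ge1$, converge as well.* Here and below $O$ is evaluated on the normalized path.

## 3. Center-of-band anomaly

### 3.1 Hidden symmetry as independence of the sublattices

In Eq. (8), $X$ and $Y$ are continuous martingales with zero cross-variation. Knight's theorem [17] states that such martingales are independent Brownian motions, each evaluated at its own quadratic variation:

$$X(t)=B_1(r_1),\quad Y(t)=B_2(r_2),\qquad r_1=\int_0^tY^2dt',\quad r_2=\int_0^tX^2dt'. \tag{12}$$

Thus the weight accumulated on one sublattice is the time of the other. The two times are linked by the identity

$$\tau\equiv\int_0^tX^2Y^2dt'=\int_0^{r_1}B_1^2\,dr=\int_0^{r_2}B_2^2\,dr. \tag{13}$$

As a function of $\tau$, the time $r_1$ depends only on $B_1$, and $r_2$ only on $B_2$. Hence *in the clock $\tau$ the two sublattices move independently*. Each follows the diffusion with generator $\frac12x^{-2}\partial_x^2$, which is reversible with respect to $x^2dx$.

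No information is lost in this change of clock. The vector $v(t)$ never vanishes, and a Brownian motion spends zero time at the origin. So $XY\neq0$ for almost every $t$, and $dt=d\tau/(X^2Y^2)$. Also $\tau\to\infty$ for the free motion, since otherwise $v(t)$ would converge, whereas it grows exponentially.

Started from zero, the one-dimensional diffusion has the density

$$k_\tau(x)={\rm const}\cdot\tau^{-3/4}e^{-x^4/8\tau} \tag{14}$$

with respect to $x^2dx$, because $x^2/2$ is a Bessel process of dimension $3/2$. It follows that

$$F(v)=\frac1{\sqrt{X^4+Y^4}}\ \propto\ \int_0^\infty d\tau\,k_\tau(X)k_\tau(Y). \tag{15}$$

Differentiation confirms that $L^*F=LF=0$. On the unit circle $F=\bar F\propto(3+\cos4\theta)^{-1/2}$, the phase distribution of [3].

### 3.2 Joining the two halves

Equation (15) gives the weights (10) a simple meaning. Draw a duration $\tau_+$ with density proportional to $k_{\tau_+}(X)k_{\tau_+}(Y)$. Condition both independent diffusions to be at zero at time $\tau_+$. At an earlier time $\tau'$, this conditioning multiplies the free law by a factor proportional to $k_{\tau_+-\tau'}(X(\tau'))\,k_{\tau_+-\tau'}(Y(\tau'))$. Integration over $\tau_+>\tau'$ gives $F(v(\tau'))/F(v)$.

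This process and the half-path in Eq. (10) therefore have the same law until $|v|$ first falls to any given $\eta>0$. Both end at the origin and do not visit it earlier. Letting $\eta\to0$ shows that they coincide.

Now join two such halves, of durations $\tau_-$ and $\tau_+$, and integrate over the junction with the measure $F^2X^2Y^2\,dX\,dY$. The weight factorizes:

$$d\tau_-\,d\tau_+\ \big[k_{\tau_-}(X)k_{\tau_+}(X)X^2dX\big]\big[k_{\tau_-}(Y)k_{\tau_+}(Y)Y^2dY\big].$$

Put $\tau=\tau_-+\tau_+$. By reversibility and the Markov property, each bracket describes a *loop*, that is, a path from zero to zero of duration $\tau$. The loop has total weight $k_\tau(0)\propto\tau^{-3/4}$ and is observed at time $\tau_-$. Using $d\tau_-=X^2Y^2dt$, we obtain for any nonnegative path functional $H$

$$\int d^2v\,F^2(v)\,\mathbb E_v[H]\ \propto\ \int_0^\infty\frac{d\tau}{\tau^{3/2}}\ \mathbb E^{\rm loops}_\tau\Big[\int dt\,H\big(v(t+\cdot)\big)\Big]. \tag{16}$$

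The average on the right is over two independent loops.

It remains to impose the normalization. We may take $O$ translation invariant, since the observation point is distributed with density $|v(t)|^2$. Let $T=\int|v|^2dt$ and choose
$$H=O\,|v(0)|^2h(T),\qquad \int_0^\infty h(T)\,\frac{dT}{T}=1.$$
On the left of Eq. (16), the radial integration leaves one half of the numerator of Eq. (11). On the right, a loop of duration $\tau$ is a loop of unit duration multiplied by $\tau^{1/4}$. This scaling leaves $t$ unchanged and multiplies $T$ by $\tau^{1/2}$, so the $\tau$-integral equals $2\,\mathbb E_1^{\rm loops}[TO]$. Therefore

$$\lim_{\sigma\to0}\langle O\rangle_{E=0}=\frac{\mathbb E_1^{\rm loops}[(T_1+T_2)\,O]}{\mathbb E_1^{\rm loops}[T_1+T_2]}. \tag{17}$$

Here $T_1=\int Y^2dt=\int d\tau/X^2$ is the Brownian duration of the first loop, and $T_2$ is that of the second.

### 3.3 From loops to Brownian bridges

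We use a standard identity for one-dimensional diffusions [18]. The loop measure $\int d\tau\,k_\tau(0)\,\mathbb E_\tau^{\rm loop}$ equals the law of the path started at zero and stopped when its local time there reaches $l$, integrated over $dl$. The local time is the occupation density relative to the measure used to define $k_\tau$.

The change of clock (13) preserves this local time. It therefore maps our loop measure to the Brownian one, in which a bridge of duration $T$ has weight $(2\pi T)^{-1/2}dT$.

Write this bridge as $\sqrt T\,\beta(r/T)$, where $\beta$ is a standard Brownian bridge on $[0,1]$, and put $Q=\int_0^1\beta^2$. Then

$$\tau=T^2Q,\qquad T^{-1/2}dT=\tfrac12\,Q^{-1/4}\,\tau^{-3/4}d\tau . \tag{18}$$

A loop of unit duration thus corresponds to a standard bridge weighted by $Q^{-1/4}$, with $T=Q^{-1/2}$. Substitution in Eq. (17) gives the following result.

*Let $\beta_1,\beta_2$ be independent standard Brownian bridges. Put*

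$$Q_i=\int_0^1\beta_i^2\,ds,\qquad T_i=Q_i^{-1/2},\qquad w_i=\frac{T_i}{T_1+T_2}. \tag{19}$$

*For $0<q<1$ define $s_i(q)$ by $\int_0^{s_i}\beta_i^2\,ds=qQ_i$, and form the normalized path*

$$X=\sqrt{w_1}\,\beta_1(s_1),\qquad Y=\sqrt{w_2}\,\beta_2(s_2),\qquad dt=\frac{dq}{T_1T_2\,\beta_1^2(s_1)\,\beta_2^2(s_2)} . \tag{20}$$

*Then, for every translation-invariant $O$ admitted in Eq. (11),*

$$\boxed{\ \lim_{\sigma\to0}\langle O\rangle_{E=0}=\frac{2\sqrt2\,\pi}{\Gamma^4(1/4)}\ \mathbb E\Big[\sqrt{T_1T_2}\,(T_1+T_2)\,O(X,Y)\Big].\ } \tag{21}$$

To obtain the constant, use the Laplace transform $\mathbb E\,e^{-x^2Q/2}=(x/\sinh x)^{1/2}$ [19]. It gives

$$\mathbb E\,Q^{-a}=\frac{2^{1-a}}{\Gamma(a)}\int_0^\infty\frac{x^{2a-1/2}dx}{\sqrt{\sinh x}},\qquad \int_0^\infty\frac{e^{-px}dx}{\sqrt{\sinh x}}=\sqrt{\frac\pi2}\,\frac{\Gamma(\frac14+\frac p2)}{\Gamma(\frac34+\frac p2)}, \tag{22}$$

where the second formula is a beta integral in $e^{-2x}$. Hence $\mathbb E Q^{-1/4}=2^{-1/4}\Gamma(\frac14)/\sqrt\pi$ and $\mathbb EQ^{-3/4}=\frac14\Gamma^2(\frac14)\,\mathbb EQ^{-1/4}$. The mean weight is $2\,\mathbb EQ^{-1/4}\,\mathbb EQ^{-3/4}=\Gamma^4(\frac14)/(2\sqrt2\pi)$.

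## 4. Statistics of eigenfunctions at the center of the band

### 4.1 The local generating function

Put $(X,Y)=\sqrt u\,(\cos\phi,\sin\phi)$ and $\omega=e^{i\pi/4}$, and consider

$$\Phi(u,\phi)\propto uF(v)\,\mathbb E_v\exp\Big(-\tfrac12\int_{-\infty}^0|v|^2dt\Big).$$

The integral in the exponent is the sum of the two Brownian durations. By Section 3.2, $\Phi/u$ is therefore the integral over $\tau_-$ of a product of two one-dimensional factors. Parseval's formula gives

$$\Phi\propto u\int_{-\infty}^\infty d\lambda\,G_{i\lambda}(X)\,G_{-i\lambda}(Y),\qquad \big(-\tfrac12\partial_x^2+\tfrac12+\lambda x^2\big)G_\lambda=\delta(x). \tag{23}$$

With $\kappa=(32\lambda)^{-1/2}$, the decaying solution is
$$G_\lambda(x)={\rm const}\cdot\kappa^{3/4}\,\Gamma(\tfrac14+\kappa)\,|x|^{-1/2}\,W_{-\kappa,1/4}(x^2/4\kappa).$$
Equation (23) becomes an integral of two Whittaker functions with the weight $|\Gamma(\frac14+\omega\kappa)|^2\kappa^{-3/2}d\kappa$. This is the solution of Kravtsov and Yudson [7]. The weight, which they selected by a smoothness requirement, is fixed here by the source at the origin.

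### 4.2 Weight of a sublattice

By Eq. (20), the weight $\sum_{j\,\rm odd}\psi_j^2$ tends to $w_1$. Outside the anomaly, rapid rotation of the phase makes this weight equal to $1/2$. At $E=0$ it remains random.

Evaluating the Jacobian at $w=w_1$ gives

$$\sqrt{T_1T_2}\,(T_1+T_2)\,\delta(w-w_1)=\frac{2\,\delta\big(w^2Q_1-(1-w)^2Q_2\big)}{\sqrt{w(1-w)}} .$$

We write the last delta function as a Fourier integral and average over the two bridges. The limiting density is

$$P(w)=\frac{4\sqrt2}{\Gamma^4(1/4)}\ {\rm Re}\int_0^\infty\frac{x^2\,dx}{\sqrt{\sinh(\omega wx)\,\sinh(\bar\omega(1-w)x)}},\qquad 0<w<1. \tag{24}$$

The root is continued from its positive value near $x=0$. An infinitesimal staggered potential $(-1)^j\Delta$ shifts a level by $(1-2w)\Delta$, so Eq. (24) also gives the distribution of these shifts.

### 4.3 Participation ratios

Equation (21) gives the joint distribution of all the $P_m$, whereas $\Phi$ gives their means. Since $X^2dt=w_2\,ds_2$ and $Y^2dt=w_1\,ds_1$,

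$$\frac{P_m}{\sigma^{2m-2}}\ \to\ w_1^{m-1}w_2\int_0^1|\beta_1(s_1)|^{2m-2}ds_2+w_2^{m-1}w_1\int_0^1|\beta_2(s_2)|^{2m-2}ds_1 \tag{25}$$

in distribution, with the bridges weighted as in Eq. (21).

The nearest-neighbor analogue of $P_2$ is simpler, because it is proportional to the total duration in the clock $\tau$. Let $\ell_0=8/\sigma^2$ be the localization length just outside the anomaly. Then

$$\ell_{\rm nn}\equiv\Big(\sum_j\psi_j^2\psi_{j+1}^2\Big)^{-1},\qquad \frac{\ell_{\rm nn}}{\ell_0}\ \to\ \frac{(T_1+T_2)^2}{16}. \tag{26}$$

Let $t_k=\mathbb E\,T_1^{k+1/2}/\mathbb E\,T_1^{1/2}$. By Eq. (22),

$$t_k=\frac{\Gamma(\frac14)\,\overline{x^k}}{2^{k/2}\,\Gamma(\frac14+\frac k2)}, \tag{27}$$

where the bar denotes the normalized average with weight $(\sinh x)^{-1/2}$. The second formula in Eq. (22) shows that the $n$th cumulant of $x$ is
$$2^n(n-1)!\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^{n}}.$$
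This determines every positive integer moment of the limit in Eq. (26).

The first three cumulants are $\pi/2$, $4\mathsf G$ and $\pi^3/2$, where $\mathsf G$ is Catalan's constant. They give $t_2=\pi^2/2+8\mathsf G$ and $t_3/t_1=5\pi^2/6+8\mathsf G$. The mean of the limiting distribution of $\ell_{\rm nn}/\ell_0$ is therefore

$$\frac1{16}\Big(\frac{t_3}{t_1}+3t_2\Big)=\frac{7\pi^2}{48}+2\mathsf G\approx3.271. \tag{28}$$

### 4.4 A check against anomalously localized states

The following saddle-point estimate is a consistency check and is not used elsewhere. A large peak $X^2=h$ costs the action $\frac12\int \dot B_1^2+\frac12\int \dot B_2^2$. The two bridges have durations $w_1,w_2$ and equal values of $\int B_i^2$.

The best $B_2$ is half a sine wave with wave number $k=\pi/w_2$. The action then becomes $\frac12\int(\dot B_1^2+k^2B_1^2)$. Its minimum at given peak height is $h(\pi+x)\coth(x/2)$, where $x=kw_1$. This is smallest when $\sinh x-x=\pi$. The resulting tail is
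$$\exp\Big(-\frac{1+\cosh x}{8}\,|\psi|^2\ell_0\Big),\qquad \frac{1+\cosh x}{8}\approx0.831.$$
Both the transcendental equation and the exponent agree with [8].

## 5. Band-edge anomaly

### 5.1 The norm of one half of an eigenfunction

For Eq. (9) and arbitrary $\mathcal E$, consider

$$p_\mu(X,Y)=\frac1{\mu^2}\exp\Big[-\frac{2(Y^2+\mathcal EX^2)}\mu+\frac{2X^3Y}{\mu^2}-\frac{2X^6}{3\mu^3}\Big]. \tag{29}$$

In the variables $Y/X$ and $X^2/\mu$ this is the one-channel, zero-absorption density of Fyodorov [14]. Differentiation gives

$$L^*p_\mu=X^2\Big[\frac{2(Y^2+\mathcal EX^2)}{\mu^2}-\frac{4X^3Y}{\mu^3}+\frac{2X^6}{\mu^4}-\frac2\mu\Big]p_\mu=X^2\partial_\mu p_\mu .$$

We may therefore take

$$F(v)=\int_0^\infty p_\mu(v)\,d\mu . \tag{30}$$

The form $Y^2-Y\zeta+\zeta^2/3$, with $\zeta=X^3/\mu$, is positive definite. The integrand thus decays exponentially in $1/\mu$, locally uniformly in $v\ne0$. Hence $F$ is smooth, and it is homogeneous of degree $-2$.

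Under $\mathbb E_v$, the norm $\mu_-=\int_{-\infty}^0X^2dt$ has density $p_\mu(v)/F(v)$. To see this, take a smooth $h$ of compact support and set
$$U(v,r)=\int_0^\infty p_\mu(v)\,h(r+\mu)\,d\mu .$$
Then $(L^*+X^2\partial_r)U=0$. So $U/F$, evaluated at $v(-t)$ and $r=\int_{-t}^0X^2$, is a bounded martingale under $\mathbb E_v$. As $t\to\infty$ we have $v(-t)\to0$, and by scaling $p_\mu/F$ concentrates at $\mu=0$. The martingale tends to $h(\mu_-)$, which proves the claim.

By reflection, the norm $\mu_+$ of the right half has density $p_\mu(X,-Y)/\bar F(v)$.

### 5.2 Moments of the wave function distribution

Scale the path so that $v(0)=(1,z)$. By Eq. (11), the joint weight of $z,\mu_-,\mu_+$ is $p_{\mu_-}(1,z)\,p_{\mu_+}(1,-z)\,dz\,d\mu_-d\mu_+$. Substitute $1/\mu_+=\Lambda s$ and $1/\mu_-=\Lambda(1-s)$. Completing the square turns the weight into

$$\Lambda\,\exp\Big\{-2\Lambda\big[z-\Lambda(\tfrac12-s)\big]^2-\frac{\Lambda^3}6-2\mathcal E\Lambda\Big\}\,dz\,d\Lambda\,ds. \tag{31}$$

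The normalized intensity at the observation point is $1/(\mu_-+\mu_+)$. Thus

$$X^2(0)=\Lambda s(1-s),\qquad z=\Lambda(\tfrac12-s)+\frac{\mathcal N}{2\sqrt\Lambda}, \tag{32}$$

where the three variables are independent:

- $s$ is uniform on $(0,1)$;
- $\mathcal N$ is standard normal;
- $\Lambda$ has density proportional to $\Lambda^{1/2}e^{-\Lambda^3/6-2\mathcal E\Lambda}$.

The profile $X^2=\frac\Lambda4\cosh^{-2}(\Lambda t/2)$ obeys the first relation in Eq. (32), with $s$ the weight to the left of $t$. At every energy in the window, the intensity is therefore distributed as for a soliton of random width.

Since $I_m$ is the mean of $|\psi_0|^{2m-2}$ at the observation site, for every real $m\ge1$

$$\lim_{\sigma\to0}\frac{I_m}{\sigma^{2(m-1)/3}}=\frac{\Gamma^2(m)}{\Gamma(2m)}\,\frac{A_{m+1/2}}{A_{3/2}},\qquad A_a=\int_0^\infty\Lambda^{a-1}e^{-\Lambda^3/6-2\mathcal E\Lambda}d\Lambda . \tag{33}$$

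Now use the representation [20]
$$\mathcal M(x)\equiv{\rm Ai}^2(x)+{\rm Bi}^2(x)=\pi^{-3/2}\int_0^\infty y^{-1/2}e^{xy-y^3/12}dy.$$
For integer $m$, Eq. (33) becomes

$$\boxed{\ I_m\simeq\Big(\frac{\sigma^2}2\Big)^{\frac{m-1}3}\frac{[(m-1)!]^2}{(2m-1)!}\,\frac{\mathcal M^{(m)}(x)}{\mathcal M'(x)},\qquad x=(E-2)\Big(\frac2{\sigma^2}\Big)^{2/3}.\ } \tag{34}$$

The Lyapunov exponent in this window is $\gamma\simeq\sigma^{2/3}A_{3/2}/(2A_{1/2})$ [3]. The ratio of the extrinsic length $1/\gamma$ to the intrinsic length $1/I_2$ therefore tends to

$$\frac{A_{1/2}A_{5/2}}{3A_{3/2}^2}=\begin{cases}1,&\mathcal E\to+\infty,\\ 2/3,&\mathcal E=0,\\ 1/3,&\mathcal E\to-\infty.\end{cases} \tag{35}$$

The middle value follows from $A_a=6^{a/3}\Gamma(a/3)/3$ at $\mathcal E=0$. For $\mathcal E\to+\infty$ we have $A_a\simeq\Gamma(a)(2\mathcal E)^{-a}$. Equation (33) then reproduces the in-band moments $I_m=(m-1)!\,\gamma^{m-1}$ of [7].

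### 5.3 The entire eigenfunction

Condition on $\mu_+$ and write $\mu(t)=\int_t^\infty X^2$. By the Markov property and Section 5.1, the weight $\bar F$ in Eq. (10) is replaced by $p_{\mu(t)}(X,-Y)$. Girsanov's theorem adds to $Y$ the drift

$$X^2\partial_Y\ln p_\mu(X,-Y)=-\frac{4X^2Y}\mu-\frac{2X^5}{\mu^2}.$$

The function $\chi=X/\mu$ has derivative $\chi'=Y/\mu+X^3/\mu^2$. In $d\chi'$ the added drift cancels, leaving $d\chi'=\chi\,dW-\mathcal E\chi\,dt$. Thus $\chi$ performs the free motion. Moreover $(1/\mu)'=\chi^2$, so $X$ can be recovered from $\chi$.

Treating the left half in the same way and normalizing, we obtain for $t\ge0$

$$X(\pm t)=\frac{\sqrt{\Lambda s(1-s)}\ \chi_\pm(t)}{1+\Lambda s_\pm\int_0^t\chi_\pm^2\,dt'},\qquad s_+=s,\quad s_-=1-s. \tag{36}$$

Here $\chi_\pm$ solve Eq. (9) with independent, unconditioned noises and the initial data
$$\chi_\pm(0)=1,\qquad \chi_\pm'(0)=\frac\Lambda2\pm\frac{\mathcal N}{2\sqrt\Lambda}.$$

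The map $\chi\mapsto X$ is the double commutation transformation of inverse spectral theory [21]. For exponentials of Brownian motion, the corresponding identity is due to Matsumoto and Yor [22]. Invariance of white noise under the isospectral form of this transformation is used in [23].

## 6. Conclusions and open problems

Equations (19)–(21) extend the solution of Kravtsov and Yudson from one observation point to the whole normalized eigenfunction at $E=0$. They also account for its separability: the two sublattices are independent when distance is measured by the accumulated sum of $\psi_j^2\psi_{j+1}^2$. The sublattice distribution (24) and the length (28) are explicit nonlocal consequences. At the band edge, Eqs. (34) and (36) give the moments and the full law at every energy of the anomalous window.

Several questions remain open. Our center-of-band solution holds at $E=0$ exactly. A detuning of order $\sigma^2$ adds a term proportional to $Y\partial_X-X\partial_Y$ to $L$, which couples the sublattices even in the clock $\tau$. We have not reduced the mean of Eq. (25), or correlators at a fixed separation, to closed form. The weaker anomalies at other rational wave numbers are not treated here.

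## Appendix. Proof of the weak-disorder limit, Eq. (11)

Let $M_n\in SL(2,\mathbb R)$ be the matrix of the step (6), and $\Pi_n=M_{n-1}\cdots M_0$. The constants $c,C$ do not depend on $\delta$, which is taken small.

By the standard diffusion approximation [24], $\Pi_{\lfloor t/\delta\rfloor}$ converges in law, locally uniformly in $t$, to the flow $\Pi(t)$ of Eq. (8) or (9). On bounded intervals, its Hölder norm of order $1/3$ on the grid has all moments bounded uniformly in $\delta$. This follows from the Burkholder and Gronwall inequalities and Kolmogorov's criterion. The same statements hold for the backward products.

**Contraction.** The matrix $\Pi(1)$ has a density on $SL(2,\mathbb R)$ by Hörmander's theorem. Its support therefore generates a noncompact group that preserves no finite set of directions. Under these conditions Furstenberg's theorem [25] states that $K^{-1}\mathbb E\ln|\Pi(K)v|$ tends to a positive constant, uniformly in unit vectors $v$.

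Hence, for some fixed $K$ and all small $\delta$, we have $\langle\ln|\Pi_{\lfloor K/\delta\rfloor}v|\rangle\ge1$. It follows that $\langle|\Pi_{\lfloor K/\delta\rfloor}v|^{-2\alpha}\rangle\le1-2\alpha+C\alpha^2$. Fix a sufficiently small $\alpha\le1/10$ and iterate:

$$\sup_{|v|=1}\big\langle|\Pi_nv|^{-2\alpha}\big\rangle\le Ce^{-c\delta n}. \tag{A1}$$

In particular $\langle(|v_{-n}|/|v_0|)^{2\alpha}\rangle\le Ce^{-c\delta n}$ for the left solution. Together with the bounds on unit intervals, this makes its tail uniformly small in $L^2\cap L^\infty$, in probability. In the limit, (A1) and Eq. (10) give $\mathbb E_v|v(t)|^{2-2\alpha}\le Ce^{-c|t|}$ for $|v|=1$. The Borel–Cantelli lemma then gives the exponential decay used in the text.

The matrix $\Pi_n$ divides the sine of the angle between unit vectors $v,v'$ by $|\Pi_nv||\Pi_nv'|$. Let $\mathcal P$ be the Markov operator on directions and $[h]_\alpha$ the Hölder seminorm. As in Le Page's method [25], (A1) and the Cauchy–Schwarz inequality give

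$$[\mathcal P^nh]_\alpha\le Ce^{-c\delta n}[h]_\alpha . \tag{A2}$$

So there is a unique stationary law $\pi_\delta$ of directions, and the limit of distant walls in Eq. (3) exists.

**The stationary law.** Normalize $F$ so that $F(e_\theta)\,d\theta$ is a probability law $\pi$ on directions. Because $M_0$ preserves area, $\pi\mathcal P$ has the density

$$\langle F(M_0^{-1}e_\theta)\rangle=F+\delta L^*F+O(\delta^2)=F+O(\delta^2).$$

Odd powers of $\sqrt\delta$ vanish since $f$ is even. The remainder is uniform since $F$ is smooth and $g$ has all moments.

Summing $(\pi\mathcal P-\pi)(\mathcal P^nh)$ over $n$ and using (A2) gives $|\pi_\delta(h)-\pi(h)|\le C\delta[h]_\alpha$. Consequently,

$$|h|\le C\delta^{-1/2},\quad {\rm Lip}\,h\le C\delta^{-3}\quad\Longrightarrow\quad|\pi_\delta(h)-\pi(h)|\le C\delta^{(1-5\alpha)/2}\le C\delta^{1/4}, \tag{A3}$$

where the Lipschitz constant refers to the angle.

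**A uniform bound on the matching weight.** We may assume that $O\geq 0$ and that the kernel $f$ in Eq. (7) is bounded, integrable and Lipschitz. Indeed, the actual $f$ lies between two such kernels with arbitrarily close integrals, and the limit found below is proportional to that integral.

Let $\vartheta$ be a smooth even cutoff with compact support, with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. For each $z$, the function

$$h(\tilde z)=f_\delta(z+\tilde z)\,\vartheta(\delta\tilde z)+C\delta^{-1/2}\,[1-\vartheta(\delta\tilde z)]$$

dominates $f_\delta(z+\tilde z)$. It satisfies the hypotheses of (A3), and $\pi(h)\le C$. Therefore

$$\sup_z\int f_\delta(z+\tilde z)\,\pi_\delta(d\tilde z)\le C. \tag{A4}$$

Under the weight (7), each half of the path thus has a law bounded by $C$ times its law without matching. Large $|z|$, large $|\tilde z|$ and the distant tails are uniformly negligible. It suffices to insert cutoffs $\vartheta(z/R)\vartheta(\tilde z/R)$, and to take for $O$ a bounded Lipschitz functional of the two halves on $|t|\le K$, scaled so that $X_0=\tilde X_0=1$.

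**Passage to the limit.** Condition on the two directions at distance $n=\lfloor K/\delta\rfloor$ from the observation point. The conditional average in Eq. (7) is $O(\delta^{-1/2})$. Its Lipschitz constant in either direction is $O(\delta^{-1})$, because on the support of the cutoffs the derivatives of $z$ and of the scaled path are bounded by powers of the matrix norms. By (A3), we may replace $\pi_\delta$ by $\pi$ at both ends with error $O(\delta^{1/4})$.

For fixed disorder, now change variables from the initial direction to $z$. By area preservation its density is $F(v_{-n})$, where $v_{-n}$ is obtained by running Eq. (6) backward from $(1,z)$. The average becomes

$$\iint dz\,d\tilde z\ f_\delta(z+\tilde z)\,\vartheta(z/R)\,\vartheta(\tilde z/R)\,\big\langle F(v_{-n})\,F(\tilde v_{-n})\,O\big\rangle .$$

By the diffusion approximation and the moment bounds, the bracket converges locally uniformly in $(z,\tilde z)$ to a continuous function. The kernel $f_\delta$ tends to a delta function. Removing the cutoffs leaves

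$$\int dz\,F(1,z)F(1,-z)\,\mathbb E_{(1,z)}[O]=\int_0^\pi d\theta\,\cos^2\theta\,(F\bar F)(e_\theta)\,\mathbb E_{e_\theta}[O].$$

At the edge this is Eq. (11). At the center, moving the observation site to $j=-1$ rotates $(X,Y)$ by $\pi/2$, up to a negligible shift of one step. Both $L$ and $F$ are invariant under this rotation. The second site therefore contributes $\sin^2\theta$ in place of $\cos^2\theta$, which completes Eq. (11).

**Moments.** Scale the left solution so that $|v_0|=1$. Let $D\ge1$ be its Hölder norm of order $1/3$ on $[-1,0]$, and put $t_0=(10D)^{-3}$. Then $|v-v_0|\le1/10$ on $[-t_0,0]$.

Suppose $t_0\ge10\delta$. If $\rho(v_0)\ge1/4$, this interval contributes at least $ct_0$ to the norm $\int\rho\,dt$. Otherwise we are at the edge and $|Y|\ge1/2$ throughout the interval. Then $X$ is monotone with slope at least $1/2$ in modulus, and the contribution is at least $ct_0^3$. If instead $t_0<10\delta$, we use $|\psi_0|^2/\delta\le1/\delta<10/t_0$.

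In every case the normalized eigenfunction satisfies $|\psi_0|^2/\delta\le CD^9$. By (A4), $\delta^{1-m}I_m$ is then bounded for every $m\ge1$. Jensen's inequality gives $P_m^k\le P_{k(m-1)+1}$ for $k\ge1$. All positive powers of $\delta^{1-m}P_m$ are thus uniformly integrable, and their means converge.
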